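\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[The decompositions of Meyer and Yoeurp: a short proof]{On the martingale decompositions of Meyer and Yoeurp in UMD spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yaroslavtsev's theorem that the UMD spaces are exactly the Banach spaces in which every local martingale has a canonical decomposition. One application of It\^o's formula to a Lipschitz biconcave function gives the weak $L^1$-estimates for all three terms, with constant $3\beta_{p,X}$. The decomposition is then obtained by summing a series. Gundy's decomposition, random measures, and the $L^p$-theory of the canonical decomposition are not needed.
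\end{abstract}

\maketitle

\section{Introduction}

A standard way to estimate a stochastic integral is to split the driving martingale into a Wiener-like, a Poisson-like, and a discrete-like part, and to handle each part separately (see e.g.\ \cite{YTan}). For real-valued local martingales this \emph{canonical decomposition} $M=M^c+M^q+M^a$ is due to Meyer \cite{Mey} and Yoeurp \cite{Yoe}. If $M$ takes values in a Banach space $X$, one can decompose each $\langle M,x^*\rangle$, but the pieces need not come from $X$-valued processes. Yaroslavtsev found the spaces in which they always do, first for $L^p$-martingales with $1<p<\infty$ in \cite{YLp} and then for all local martingales in \cite{YGMY}. We give a short proof of the latter result, with an explicit constant.

\begin{theorem}\label{thm:main}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ has the UMD property;
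\item every $X$-valued local martingale $M$ has a canonical decomposition $M=M^c+M^q+M^a$.
\end{enumerate}
In this case, for all $p\in(1,\infty)$, $i\in\{c,q,a\}$, $t\geq0$, and $\lambda>0$,
\begin{equation}\label{eq:main}
\lambda\,\P\bigl((M^i)^*_t>\lambda\bigr)\leq 3\beta_{p,X}\sup_{\sigma\leq t}\E\|M_\sigma\|,
\end{equation}
where $\sigma$ runs over stopping times. In particular, if $M$ is a martingale, then
\begin{equation}\label{eq:mainmart}
\lambda\,\P\bigl((M^i)^*_t>\lambda\bigr)\leq 3\beta_{p,X}\,\E\|M_t\|.
\end{equation}
\end{theorem}

The estimates in \cite{YGMY} are stated with $\E\|M_t\|$ on the right. In that form they must be read as statements about martingales: for strict local martingales they fail even when $X=\mathbb R$ (Remark \ref{rem:strict}), and \eqref{eq:main} takes their place.

The proof of (i)$\Rightarrow$(ii) in \cite{YGMY} starts from the $L^p$-theorem of \cite{YLp}. It then develops Gundy's decomposition in continuous time, deduces a weak $L^1$-theorem for weakly differentially subordinated transforms, and ends with two separate limiting arguments, the second of which involves compensated random measures. Strong maximal estimates were obtained later from the Burkholder--Davis--Gundy inequalities of \cite{YBDG}. We use none of these results. Our proof needs only the definition of UMD and classical finite-dimensional stochastic calculus, and it has three steps.
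\begin{itemize}
\item For dyadic martingales the size of the next increment is known in advance, so a weak $L^1$-inequality follows by stopping. We encode this inequality in a biconcave function $B$ which is \emph{globally Lipschitz} (Section \ref{sec:B}).
\item The processes $M^i$ and $M-M^i$ never jump together, and one of them is purely discontinuous. By It\^o's formula, $B$ therefore turns this dyadic inequality into \eqref{eq:mainmart} in finite dimensions (Subsection \ref{subsec:fd}).
\item A general martingale is a rapidly convergent series of finite-dimensional ones. Their decompositions can be summed, and one stopping time localizes all three sums (Subsection \ref{subsec:suff}).
\end{itemize}

For (ii)$\Rightarrow$(i) we use the same discrete-time theorem of Burkholder as \cite{YGMY}. We also keep the idea from \cite{YLp,YGMY} of revealing some differences of a discrete martingale continuously and the others by jumps. Here the counterexample is a deterministic time change of a Brownian martingale, so there are no approximation errors to estimate (Subsection \ref{subsec:nec}).

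The techniques are classical. The construction of $B$ as a supremum over martingales is Burkholder's \cite{B81,B86}, and $B$ is a variant of his biconvex $\zeta$-function. Smoothing such a function and applying It\^o's formula is the method of Ba\~nuelos and Wang \cite{BW,Wang}; for Banach spaces see \cite{YLp,OY}. The closest earlier argument is in \cite{YLp}, where Burkholder's $L^p$-function is applied to the terms of the decomposition. Approximation uniformly in probability is also used in \cite{YGMY}, and an exact Brownian embedding of dyadic martingales is used for a related purpose in \cite{BY}. The gain here comes from choosing a function that gives the $L^1$-endpoint directly, and from treating the three terms together.

\section{Preliminaries}

Banach spaces are real and nonzero, and random variables are strongly measurable.

\subsection{UMD Banach spaces}
For $1<p<\infty$ let $\beta_{p,X}\in[1,\infty]$ be the least constant such that
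\[
\Bigl\|\sum_n\eps_nd_n\Bigr\|_{L^p(\Omega;X)}\leq\beta_{p,X}\Bigl\|\sum_nd_n\Bigr\|_{L^p(\Omega;X)}
\]
for all finite martingale difference sequences $(d_n)$ in $L^p(\Omega;X)$ and all deterministic signs $\eps_n=\pm1$. The space $X$ has the \emph{UMD property} if $\beta_{p,X}$ is finite for some, equivalently all, $p$; see \cite{HNVW}. The following result is needed only for (ii)$\Rightarrow$(i).

\begin{theorem}[Burkholder {\cite[Theorem 2.1]{B81}}]\label{thm:Burk}
If $X$ is not UMD, then for every $\delta>0$ there are an $X$-valued martingale difference sequence $(d_n)_{n\geq1}$ and deterministic signs $(\eps_n)_{n\geq1}$ such that
\[
\sup_n\E\Bigl\|\sum_{k\leq n}d_k\Bigr\|\leq\delta
\qquad\text{and}\qquad
\sup_n\Bigl\|\sum_{k\leq n}\eps_kd_k\Bigr\|>1\quad\text{a.s.}
\]
\end{theorem}

\subsection{Martingales and their jumps}
Filtrations satisfy the usual conditions, and processes are adapted and c\`adl\`ag. We write $M^*_t=\sup_{s\leq t}\|M_s\|$, $M^\tau_t=M_{t\wedge\tau}$, and $\Delta M_t=M_t-M_{t-}$, with $M_{0-}=0$ and $\Delta M_\infty=0$. An \emph{$L^1$-martingale} is a process $M_t=\E(M_\infty|\mathcal F_t)$ with $M_\infty\in L^1(\Omega,\mathcal F_\infty;X)$. It satisfies $\E\|M_\tau\|\leq\E\|M_\infty\|$ for every stopping time $\tau$. A process $M$ is a \emph{local martingale} if $(M-M_0)^{\sigma_k}$ is an $L^1$-martingale for some stopping times $\sigma_k\uparrow\infty$.

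A local martingale $M$ is
\begin{itemize}
\item \emph{purely discontinuous} if the quadratic variation $[\langle M,x^*\rangle]$ has no continuous part, for each $x^*\in X^*$;
\item \emph{quasi-left continuous} if $\Delta M_\tau=0$ a.s.\ for each predictable time $\tau$;
\item \emph{with accessible jumps} if $\Delta M_\tau=0$ a.s.\ for each totally inaccessible time~$\tau$.
\end{itemize}
These classes are linear and stable under stopping, and membership can be checked locally. We will use two standard facts.
\begin{enumerate}[(F1)]
\item A real local martingale $N$ is purely discontinuous if and only if $NL$ is a local martingale for every bounded continuous real martingale $L$ with $L_0=0$ \cite[Section I.4]{JS}.
\item The jumps of a real quasi-left continuous process are exhausted by a sequence of totally inaccessible times \cite[Proposition I.2.26]{JS}.
\end{enumerate}

\section{A Lipschitz Burkholder function}\label{sec:B}

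Throughout this section $X$ is UMD, $p\in(1,\infty)$ is fixed, and $\beta=\beta_{p,X}$. A function on $X\times X$ is \emph{biconcave} if it is concave in each variable separately.

\begin{theorem}\label{thm:B}
There is a Lipschitz biconcave function $B:X\times X\to\mathbb R$ such that for all $x,y\in X$
\begin{equation}\label{eq:B}
B(x,0)\leq0,\qquad B(0,y)\leq0,\qquad B(x,y)\geq(\|x\|^p\wedge1)-3\beta\|x+y\|.
\end{equation}
\end{theorem}

Give $\{-1,1\}^{\mathbb N}$ the uniform product measure, and denote the coordinates by $r_1,r_2,\ldots$ Let $\mathcal D$ be the space of mean zero $X$-valued functions of finitely many coordinates. For $f\in\mathcal D$ put
\[
f_n=\E(f|r_1,\ldots,r_n),\qquad f_0=0,\qquad d_n=f_n-f_{n-1},\qquad Tf=\sum_{n\text{ odd}}d_n.
\]
Since $Tf$ is the average of $f$ and $\sum_n(-1)^{n+1}d_n$, we have $\|Tf\|_{L^p}\leq\beta\|f\|_{L^p}$.

\begin{lemma}\label{lem:dyadic}
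For every $f\in\mathcal D$ we have $\E(\|Tf\|^p\wedge1)\leq3\beta\,\E\|f\|$.
\end{lemma}

\begin{proof}
Given $r_1,\ldots,r_n$, the difference $d_{n+1}$ is determined up to a fair sign. Hence
\[
\tau=\inf\bigl\{n\geq0:\max_{\pm}\|f_n\pm d_{n+1}\|>1/\beta\bigr\}
\]
is a stopping time, and $\|f_{n+1}\|>1/\beta$ on at least half of the event $\{\tau=n\}$. By Doob's maximal inequality,
\[
\P(\tau<\infty)\leq2\,\P\bigl(\max_n\|f_n\|>1/\beta\bigr)\leq2\beta\,\E\|f\|.
\]
The function $g=f_\tau\in\mathcal D$ has differences $\mathbf 1_{\{\tau\geq n\}}d_n$, so $Tg=Tf$ on $\{\tau=\infty\}$. Moreover, $\|g\|\leq1/\beta$ everywhere and $\E\|g\|\leq\E\|f\|$. Therefore
\[
\E(\|Tf\|^p\wedge1)\leq\P(\tau<\infty)+\beta^p\,\E\|g\|^p\leq2\beta\,\E\|f\|+\beta\,\E\|f\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $F(x,y)=(\|x\|^p\wedge1)-3\beta\|x+y\|$ and
\[
B(x,y)=\sup_{f\in\mathcal D}\E F(x+Tf,\;y+f-Tf).
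\]
Each function under the supremum is Lipschitz with the constant of $F$, and is nonpositive at the origin by Lemma \ref{lem:dyadic}. Thus $B$ is finite and Lipschitz, and $B(0,0)\leq0$. Taking $f=0$ gives $B\geq F$.

Given $z\in X$ and $f^+,f^-\in\mathcal D$, define $f\in\mathcal D$ by
\[
f=r_1z+f^{r_1}(r_3,r_4,\ldots),
\]
where $f^{\pm1}$ means $f^\pm$. A shift by two preserves parity, so $Tf=r_1z+(Tf^{r_1})(r_3,r_4,\ldots)$. Conditioning on $r_1$ and taking suprema over $f^\pm$, we get
\[
B(x,y)\geq\tfrac12B(x+z,y)+\tfrac12B(x-z,y).
\]
With $r_2$ in place of $r_1$, the term $r_2z$ belongs to $f-Tf$, and we get the same inequality in the second variable. Being continuous, $B$ is biconcave.

Finally, $B$ is even, because $F$ is even and $\mathcal D=-\mathcal D$. Hence
\[
B(x,0)=\tfrac12B(x,0)+\tfrac12B(-x,0)\leq B(0,0)\leq0,
\]
and likewise $B(0,y)\leq0$.
\end{proof}

\section{The canonical decomposition of local martingales}

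\subsection{Basic definitions}

\begin{definition}
A \emph{canonical decomposition} of an $X$-valued local martingale $M$ is a representation $M=M^c+M^q+M^a$ by $X$-valued local martingales, where $M^c$ is continuous, $M^q$ is purely discontinuous and quasi-left continuous, $M^a$ is purely discontinuous with accessible jumps, and $M^c_0=M^q_0=0$. The coarser splitting $M=M^c+M^d$, with $M^d$ purely discontinuous, is the \emph{Meyer--Yoeurp decomposition}.
\end{definition}

For $X=\mathbb R$ both decompositions exist and are unique \cite[Theorem 26.14 and Corollary 26.16]{Kal}. Working in coordinates, we get existence whenever $M$ takes values in a finite-dimensional subspace. Uniqueness holds for every $X$, since the processes involved are separably valued and can be tested against countably many functionals. In particular, the decompositions are linear in $M$ and commute with stopping.

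In finite dimensions (F2) shows that almost surely, for all $t\geq0$,
\begin{equation}\label{eq:jumps}
\text{at most one of }\Delta M^c_t,\ \Delta M^q_t,\ \Delta M^a_t\text{ is nonzero.}
\end{equation}

\subsection{The weak $L^1$-estimate in finite dimensions}\label{subsec:fd}
In this subsection and the next, $X$ is UMD, $p\in(1,\infty)$, and $\beta=\beta_{p,X}$.

\begin{proposition}\label{prop:fd}
Let $M$ be an $L^1$-martingale with values in a finite-dimensional subspace $Y\subset X$. Then
\begin{equation}\label{eq:weak}
\lambda\,\P\bigl((M^i)^*_\infty>\lambda\bigr)\leq3\beta\,\E\|M_\infty\|,\qquad i\in\{c,q,a\},\ \lambda>0.
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may take $\lambda=1$. Put $U=M^i$, $V=M-M^i$, and $Z=(U,V)$. Fix $\delta>0$, and convolve the restriction of $B$ to $Y\times Y$ with a smooth probability density of sufficiently small support. As $B$ is Lipschitz, this gives a smooth biconcave function $b$ with bounded gradient and $|b-B|\leq\delta$ on $Y\times Y$. Choose a basis of $Y$. It\^o's formula \cite[Theorem 26.7]{Kal} reads
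\begin{align*}
b(Z_t)=b(Z_0)+L_t&+\frac12\sum_{j,k}\int_0^t\partial_j\partial_kb(Z_{s-})\ud[Z^j,Z^k]^c_s\\
&+\sum_{0<s\leq t}\bigl(b(Z_s)-b(Z_{s-})-\nabla b(Z_{s-})\cdot\Delta Z_s\bigr),
\end{align*}
where $L=\int\nabla b(Z_-)\cdot\mathrm dZ$ is a local martingale with $L_0=0$.

One of $U,V$ is purely discontinuous, so only the coordinates of the other one contribute to the first sum. The corresponding diagonal block of the Hessian of $b$ is negative semidefinite, while the matrix $([Z^j,Z^k]^c)$ has positive semidefinite increments. Hence the first sum is nonpositive. By \eqref{eq:jumps}, each jump of $Z$ changes only one of $U,V$. By concavity in that variable, each term of the second sum is nonpositive. Also $U_0=0$ or $V_0=0$, so $b(Z_0)\leq\delta$ by \eqref{eq:B}. Consequently, almost surely,
\[
(\|U_t\|^p\wedge1)-3\beta\|M_t\|\leq B(Z_t)\leq L_t+2\delta,\qquad t\geq0.
\]

Let $\tau=\inf\{t:\|U_t\|>1\}$, and let $\sigma_k\uparrow\infty$ be bounded stopping times such that each $L^{\sigma_k}$ is a martingale. Evaluating at $\tau\wedge\sigma_k$ and taking expectations gives
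\[
\P(\tau\leq\sigma_k)\leq3\beta\,\E\|M_\infty\|+2\delta.
\]
Now let $k\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Sufficiency of the UMD property}\label{subsec:suff}

\begin{proposition}\label{prop:L1}
Every $X$-valued $L^1$-martingale $M$ has a canonical decomposition, and \eqref{eq:weak} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Write $M_\infty=\sum_{n\geq0}\xi_n$ in $L^1(\Omega;X)$, with simple random variables $\xi_n$ satisfying $\E\|\xi_n\|\leq4^{-n}$ for $n\geq1$. The martingale $M^n_t=\E(\xi_n|\mathcal F_t)$ is finite-dimensional, so it has a canonical decomposition $M^n=M^{n,c}+M^{n,q}+M^{n,a}$. By Proposition \ref{prop:fd}, each $(M^{n,i})^*_\infty$ is a.s.\ finite, and
\[
\P\bigl((M^{n,i})^*_\infty>2^{-n}\bigr)\leq3\beta\,2^{-n},\qquad n\geq1.
\]
By the Borel--Cantelli lemma, $\sum_{n,i}(M^{n,i})^*_\infty<\infty$ a.s. Hence the series
\[
M^i:=\sum_nM^{n,i},\qquad i\in\{c,q,a\},\qquad\text{and}\qquad S:=\sum_{n,i}\|M^{n,i}\|
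\]
converge a.s.\ uniformly on $[0,\infty)$, and define adapted c\`adl\`ag processes. Since $\sum_nM^n_t=M_t$ in $L^1(\Omega;X)$ for each $t$, we have $M=M^c+M^q+M^a$.

Uniform convergence preserves the vanishing of a jump at any given time. So $M^c$ is continuous, $M^q$ is quasi-left continuous, $M^a$ has accessible jumps, and $M^c_0=M^q_0=0$. Proposition \ref{prop:fd} for the partial sums $\sum_{n\leq m}M^n$, together with Fatou's lemma, gives \eqref{eq:weak}.

\emph{Step 2: localization.} For $R>0$ let $\tau=\tau_R=\inf\{t:S_t>R\}$. The paths of $S$ are bounded, so $\tau_R\uparrow\infty$ as $R\to\infty$. By \eqref{eq:jumps} we have $\sum_i\|\Delta M^{n,i}\|=\|\Delta M^n\|$. Thus on $\{\tau<\infty\}$,
\[
S_\tau\leq S_{\tau-}+\sum_n\|\Delta M^n_\tau\|\leq2S_{\tau-}+\sum_n\|M^n_\tau\|.
\]
It follows that
\[
\sup_{t\geq0}S_{t\wedge\tau}\leq G:=2R+\sum_n\|M^n_\tau\|,\qquad\E G\leq2R+\sum_n\E\|\xi_n\|<\infty.
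\]
The partial sums of $\sum_n(M^{n,i})^\tau$ are therefore local martingales dominated by the integrable variable $G$. So they are martingales, and by dominated convergence their limit $(M^i)^\tau$ is a martingale.

Now let $i\in\{q,a\}$ and $x^*\in X^*$, and let $L$ be a bounded continuous martingale with $L_0=0$. By (F1), the same argument applies to the series $\sum_n\langle(M^{n,i})^\tau,x^*\rangle L$, and shows that $\langle(M^i)^\tau,x^*\rangle L$ is a martingale. By (F1) again, $(M^i)^\tau$ is purely discontinuous. Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(i)$\Rightarrow$(ii)} and the estimates]
Let $M$ be a local martingale, and choose $\sigma_k\uparrow\infty$ such that each $(M-M_0)^{\sigma_k}$ is an $L^1$-martingale. By Proposition \ref{prop:L1} these martingales have canonical decompositions. By uniqueness the decompositions are consistent, so they paste together to one of $M-M_0$. Adding $M_0$ to the third term gives a canonical decomposition of $M$.

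In \eqref{eq:main} we may assume that $\E\|M_0\|<\infty$. Then $M^{\sigma_k\wedge t}$ is an $L^1$-martingale, and \eqref{eq:weak} yields
\[
\lambda\,\P\bigl((M^i)^*_{\sigma_k\wedge t}>\lambda\bigr)\leq3\beta\,\E\|M_{\sigma_k\wedge t}\|.
\]
Letting $k\to\infty$ gives \eqref{eq:main}. For a martingale the supremum in \eqref{eq:main} equals $\E\|M_t\|$ by optional sampling, which gives \eqref{eq:mainmart}.
\end{proof}

\subsection{Necessity of the UMD property}\label{subsec:nec}
The next theorem gives (ii)$\Rightarrow$(i) and completes the proof of Theorem \ref{thm:main}.

\begin{theorem}
If $X$ is not UMD, then on some filtered probability space there is an $X$-valued $L^1$-martingale that has no Meyer--Yoeurp decomposition, and hence no canonical decomposition.
\end{theorem}

\begin{proof}
\emph{Step 1: a divergent transform.} For each $m\geq1$ apply Theorem \ref{thm:Burk} with $\delta=2^{-m}$. Keep a finite initial block of the sequence, so long that with probability at least $\frac12$ one of its signed partial sums has norm greater than $1$. Multiply the block by an independent fair sign, so that its first term also has mean zero.

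Now take the blocks independent and concatenate them. We obtain a sequence $(d_n)_{n\geq1}$ with $\E(d_n|d_1,\ldots,d_{n-1})=0$ and deterministic signs $(\eps_n)_{n\geq1}$ such that
\begin{equation}\label{eq:div}
\sum_nd_n\text{ converges in }L^1(\Omega;X),\qquad\sum_n\eps_nd_n\text{ diverges a.s.}
\end{equation}
The first claim holds because $\sum_m2^{-m}<\infty$. The second follows from the second Borel--Cantelli lemma and the Cauchy criterion.

\emph{Step 2: a Brownian martingale.} Let $W$ be a Brownian motion with augmented natural filtration $(\mathcal G_t)$, and put $t_n=1-2^{-n}$ for $n\geq0$. Every probability kernel into a Polish space can be realized as a measurable function of the parameter and a uniform random variable \cite[Lemma 3.22]{Kal}. Apply this recursively to the conditional laws of the $d_n$, which are separably valued. Without changing the law of $(d_n)$, we may then assume that
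\[
d_n=h_n(d_1,\ldots,d_{n-1},W_{t_n}-W_{t_{n-1}})
\]
for some Borel functions $h_n$. So $d_n$ is $\mathcal G_{t_n}$-measurable, and $\E(d_n|\mathcal G_{t_{n-1}})=0$ because the increments of $W$ are independent. Hence
\[
N_t=\E\Bigl(\sum_kd_k\Bigm|\mathcal G_t\Bigr)\qquad\text{satisfies}\qquad N_{t_n}=\sum_{k\leq n}d_k.
\]
Real martingales of the Brownian filtration are continuous. Approximating $\sum_kd_k$ by simple random variables and using Doob's maximal inequality, we see that $N$ has a continuous version too.

\emph{Step 3: a time change.} Put $\theta(t)=t_{n-1}$ if $t\in[t_{n-1},t_n)$ and $\eps_n=-1$, and $\theta(t)=t$ for all other $t\geq0$. This function is nondecreasing and right-continuous, and it fixes every $t_n$. So $\mathcal F_t=\mathcal G_{\theta(t)}$ satisfies the usual conditions, and $M_t=N_{\theta(t)}$ is a c\`adl\`ag $L^1$-martingale for $(\mathcal F_t)$.

If $\eps_n=1$, the martingale $M^{t_n}-M^{t_{n-1}}$ is continuous. If $\eps_n=-1$, it equals $d_n\mathbf 1_{[t_n,\infty)}$ and is purely discontinuous. Suppose that $M$ had a Meyer--Yoeurp decomposition $M=M^c+M^d$. Uniqueness of the decomposition of $M^{t_n}-M^{t_{n-1}}$ would give $M^c_{t_n}-M^c_{t_{n-1}}=\frac12(1+\eps_n)d_n$. By continuity of $M^c$ and $N$,
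\[
\sum_{k\leq n}\eps_kd_k=2M^c_{t_n}-N_{t_n}\longrightarrow2M^c_1-N_1\quad\text{a.s.},
\]
which contradicts \eqref{eq:div}.
\end{proof}

\begin{remark}\label{rem:strict}
The supremum in \eqref{eq:main} cannot be replaced by $\E\|M_t\|$ for all local martingales, whatever the constant. Let $\rho$ be the first time a Brownian motion $W$ hits $-1$. Put $M_t=1+W_{\rho\wedge(t/(1-t))}$ for $t<1$, and $M_t=0$ for $t\geq1$. In the time-changed filtration, $M$ is a continuous real local martingale with $M^c=M-1$ and $M^a=1$. Thus $(M^c)^*_1\geq1$ a.s., although $\E|M_1|=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} R.~Ba\~nuelos and G.~Wang, Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms, \emph{Duke Math. J.} 80 (1995), 575--600.

\bibitem{BY} G.~Bod\'o and I.~Yaroslavtsev, Characterizations of the UMD property via tail estimates for tangent processes, arXiv:2605.09177.

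\bibitem{B81} D.~L. Burkholder, A geometrical characterization of Banach spaces in which martingale difference sequences are unconditional, \emph{Ann. Probab.} 9 (1981), 997--1011.

\bibitem{B86} D.~L. Burkholder, Martingales and Fourier analysis in Banach spaces, in \emph{Probability and Analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, Springer, 1986, 61--108.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Analysis in Banach Spaces, Vol.~I}, Springer, 2016.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Mey} P.-A. Meyer, Un cours sur les int\'egrales stochastiques, in \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976, 245--400.

\bibitem{OY} A.~Os\c{e}kowski and I.~Yaroslavtsev, The Hilbert transform and orthogonal martingales in Banach spaces, arXiv:1805.03948.

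\bibitem{Wang} G.~Wang, Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities, \emph{Ann. Probab.} 23 (1995), 522--551.

\bibitem{YLp} I.~S. Yaroslavtsev, Martingale decompositions and weak differential subordination in UMD Banach spaces, \emph{Bernoulli} 25 (2019), 1659--1689.

\bibitem{YGMY} I.~S. Yaroslavtsev, On the martingale decompositions of Gundy, Meyer, and Yoeurp in infinite dimensions, arXiv:1712.00401.

\bibitem{YBDG} I.~S. Yaroslavtsev, Burkholder--Davis--Gundy inequalities in UMD Banach spaces, \emph{Comm. Math. Phys.} 379 (2020), 417--459.

\bibitem{YTan} I.~S. Yaroslavtsev, Local characteristics and tangency of vector-valued martingales, \emph{Probab. Surv.} 17 (2020), 545--676.

\bibitem{Yoe} Ch.~Yoeurp, D\'ecompositions des martingales locales et formules exponentielles, in \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976, 432--480.

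\end{thebibliography}

\end{document}
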